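\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\wass}{\mathscr{W}_2}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}

\title{Flats in Wasserstein spaces: the critical decay of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand and Kloeckner proved that the Wasserstein space $\wass(X)$ of a Hadamard space with the visibility property contains no Euclidean plane. We determine how much negative curvature this conclusion needs.

Suppose that the curvature of $X$ at large distance $r$ from a point is at most $-\kappa(r)$, with $\kappa$ nonincreasing. If $\int^\infty r^2\kappa(r)\,dr$ diverges, then $\wass(X)$ contains no plane, although $X$ need not be a visibility space. If it converges, there are negatively curved Hadamard manifolds obeying this bound whose Wasserstein spaces have arbitrarily large rank. A plane already appears over a four-manifold, whereas a Hadamard manifold of dimension at most three has the same rank as its Wasserstein space.
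\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Euclidean subspaces of Wasserstein spaces. Optimal transport turns the probability measures with finite second moment on a space $X$ into a metric space $\wass(X)$, which contains $X$ as the set of Dirac masses. The \emph{rank} of $\wass(X)$, that is the largest $k$ such that $\R^k$ embeds isometrically in it, is therefore at least the rank of $X$. Here $X$ is always a \emph{Hadamard space}: a complete, locally compact $\CAT(0)$ space.

Kloeckner \cite{Klo} showed that the two ranks agree when $X=\R^n$. Bertrand and Kloeckner \cite[Theorem 1.1]{BK} then proved that $\wass(X)$ contains no Euclidean plane when $X$ is a visibility space, and they expected the ranks to agree for most, possibly all, Hadamard spaces. Since then the rank has been computed over Heisenberg groups \cite{BTV}, and the isometry group of the Wasserstein space has been determined in negative curvature \cite{BK2} and over all complete Riemannian manifolds \cite{Len}. These last two results concern surjective isometries and do not bound the rank.

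Visibility expresses that the curvature is negative enough far away. To quantify this, let $\kappa:[0,\infty)\to[0,\infty)$ be nonincreasing. We say that $X$ has \emph{curvature at most $-\kappa$ at infinity} if there are $o\in X$ and $R_0$ such that, for all $R>R_0$, the annulus $\{R_0<d(o,\cdot)<R\}$ is locally $\CAT(-\kappa(R))$. A Hadamard manifold has this property if its sectional curvatures at $x$ are at most $-\kappa(d(o,x))$ for $x$ outside a compact set; our examples satisfy this pointwise bound.

By a criterion of Eberlein and O'Neill \cite{EO}, such a manifold is a visibility space when $\int^\infty r\kappa(r)\,dr=\infty$, and surfaces of revolution show that this is sharp. Our main result says that the threshold for the Wasserstein space lies one power of $r$ further, and that no bound on the rank survives beyond it.

\begin{theo}\label{theo:main}
Let $\kappa:[0,\infty)\to[0,\infty)$ be nonincreasing.
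\begin{enumerate}
\item Assume $\int_0^\infty r^2\kappa(r)\,dr=\infty$. If a Hadamard space $X$ has curvature at most $-\kappa$ at infinity, then $\R^2$ does not embed isometrically in $\wass(X)$.
\item Assume $\int_0^\infty r^2\kappa(r)\,dr<\infty$. For every $k\geq2$ there is a smooth Hadamard manifold $M$, with negative sectional curvature everywhere and curvature at most $-\kappa$ at infinity, such that $\R^k$ embeds isometrically in $\wass(M)$. One can take $\dim M=4$ if $k=2$, and $\dim M\leq C_0k$ in general, where $C_0$ is a universal constant.
\end{enumerate}
\end{theo}

For $\kappa(r)=(1+r)^{-\alpha}$, visibility rules out planes when $\alpha\leq2$, while the exact range is $\alpha\leq3$. A negatively curved manifold has rank $1$, so the second part also shows that equality of ranks fails among smooth Hadamard manifolds.

The first part comes from a statement with no curvature assumption. For $\theta\in(0,\pi)$ let $S_\theta=\{te^{i\phi}: t\geq0,\ 0\leq\phi\leq\theta\}\subset\R^2$. A \emph{rough sector} of angle $\theta$ in $X$ is a map $u:S_\theta\to X$ that is isometric on each half-line issuing from $0$ and satisfies, for some constant $C$,
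\[|a-b|-C\leq d(u(a),u(b))\leq|a-b|\qquad\text{for all }a,b\in S_\theta.\]

\begin{theo}\label{theo:sector}
If $\R^2$ embeds isometrically in $\wass(X)$, then $X$ contains rough sectors of every angle $\theta\in(0,\pi)$, with any prescribed apex.
\end{theo}

The sides of a rough sector make an angle $\theta<\pi$ at infinity, which cannot happen in a visibility space. Thus Theorem \ref{theo:sector} contains the theorem of Bertrand and Kloeckner. Their proof studies the distance between two rays to first order in time; we use the finite second moments to control the error up to a constant. Theorem \ref{theo:sector} is proved in Section \ref{sec:sector}, and Theorem \ref{theo:main}(1) in Section \ref{sec:decay}.

In Section \ref{sec:manifold} we describe the flats of $\wass(M)$ when $M$ is a manifold. This shows that the dimension $4$ in Theorem \ref{theo:main} is the smallest possible, and that the linear growth in $k$ cannot be improved.

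\begin{theo}\label{theo:dim}
Let $M$ be a Hadamard manifold of dimension $n$, and assume that $\R^k$ embeds isometrically in $\wass(M)$.
\begin{enumerate}
\item If $k\geq n-1$, then $\R^k$ embeds isometrically in $M$. In particular, $M$ and $\wass(M)$ have the same rank when $n\leq3$.
\item If $M$ has negative sectional curvature, then $k\leq(n+1)/2$.
\end{enumerate}
\end{theo}

The examples are built in Sections \ref{sec:four} and \ref{sec:large}. They rely on the known principle that the quotient of a space by a compact isometry group, or by a suitable foliation, embeds in its Wasserstein space through invariant measures on the leaves \cite{LV,GKMS}. Our task is to obtain a flat quotient from a negatively curved total space, at the critical rate of decay. We use the warped products of Bishop and O'Neill \cite{BO}, twisted by a connection.

Two questions are left open. We find the largest rank of $\wass(M)$ over negatively curved $n$-manifolds only up to a constant factor. We also do not characterize the individual spaces $X$ for which $\wass(X)$ contains a plane: rough sectors are necessary but not sufficient, as Theorem \ref{theo:dim} shows for a non-flat Hadamard surface that is flat outside a compact set.

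\section{Reminders and notations}

We collect here the known facts that are used later. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Hadamard spaces}

Our reference is \cite[Part II]{BH}. The distance between two geodesics is a convex function of time. Let $\gamma,\beta$ be unit speed rays from a point $o$, with endpoints $\xi,\xi'\in\partial X$. The comparison angle at $o$ of the triangle $(o,\gamma_s,\beta_t)$ is nondecreasing in $s$ and $t$, and tends to the angular distance $\angle(\xi,\xi')$. In particular $d(\gamma_t,\beta_t)/t\to2\sin(\angle(\xi,\xi')/2)$. Two boundary points at angular distance less than $\pi$ are joined by a geodesic of $(\partial X,\angle)$.

\subsection{Lines in the Wasserstein space}

The squared distance $\mathrm{W}(\mu,\nu)^2$ in $\wass(X)$ is the minimum of $\E\,d(x,y)^2$ over all couplings $(x,y)$ of $\mu$ and $\nu$; see \cite{Vil}. A \emph{$k$-flat} of $\wass(X)$ is a family $(\mu_p)_{p\in\R^k}$ such that $\mathrm{W}(\mu_p,\mu_q)=|p-q|$. The following result is our starting point.

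\begin{prop}[{\cite[Sections 3 and 5]{BK}}]\label{prop:line}
If $(\mu_t)_{t\in\R}$ is a unit speed complete geodesic of $\wass(X)$, there is a random complete geodesic $\gamma$ of $X$, almost surely of unit speed, such that $\gamma_t$ has law $\mu_t$ for all $t$.
\end{prop}

Applied to the line through two points of a flat, it gives:
\begin{equation}\label{eq:coupling}
\text{$\mu_p$ and $\mu_q$ have a coupling with $d(x,y)=|p-q|$ almost surely.}
\end{equation}

\subsection{Twisted warped products}\label{sec:twisted}

On a Riemannian manifold with sectional curvature $K$, we denote by $\K$ the symmetric bilinear form on $2$-vectors defined by the curvature tensor. Its sign is chosen so that $\K(\sigma):=\K(\sigma,\sigma)=-K(\sigma)|\sigma|^2$ for decomposable $\sigma$. Negative curvature thus means that $\K$ is positive on nonzero decomposable $2$-vectors.

Let $B$ and $N$ be Riemannian manifolds, $F$ a positive function on $B$, and $\Theta$ a one-form on $B$ with values in the vector fields of $N$. For the metric
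\[g_\Theta=g_B+F^2|dy+\Theta|_N^2\]
on $B\times N$, the projection to $B$ is a Riemannian submersion, and the horizontal lift of $v$ is $v-\Theta(v)$. This lift identifies the tangent spaces with $TB\oplus TN$, with an inner product independent of $\Theta$. We can therefore compare the curvature forms $\K_\Theta$ and $\K_0$.

Let $v,w$ be horizontal, $\xi,\xi'$ vertical, and $\sigma=(v+\xi)\wedge(w+\xi')$. By \cite{BO},
\begin{equation}\label{eq:warped}
\K_0(\sigma)=\K_B(v\wedge w)+\mathcal H(\xi,\xi')+F^{-2}\big(|\nabla F|^2-K_N\big)|\xi\wedge\xi'|^2,
\end{equation}
where
\[F\,\mathcal H(\xi,\xi')=\Hess F(v,v)|\xi'|^2-2\Hess F(v,w)\langle\xi,\xi'\rangle+\Hess F(w,w)|\xi|^2 .\]

Let $A(v,w)$ be the vertical part of $\frac12[v,w]$, and let $S_z\xi$ be the vertical part of $\nabla_\xi z$ for horizontal $z$. O'Neill's equations \cite{ON}, \cite[Chapter 9]{Bes} give, for $z\in\{v,w\}$,
\begin{equation}\label{eq:oneill}
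\begin{aligned}
\K_\Theta(v\wedge w)&=\K_B(v\wedge w)+3|A(v,w)|^2,\\
\K_\Theta(v\wedge w,z\wedge\xi)&=\pm\big\langle(\nabla_zA)(v,w)+2S_zA(v,w),\,\xi\big\rangle .
\end{aligned}
\end{equation}
The sign is a fixed one and will play no role.

Suppose finally that $N$ is a circle with angular coordinate $\theta$, so that $g_\Theta=g_B+F^2(d\theta+\Theta)^2$ for an ordinary one-form $\Theta$ on $B$. Put $\Omega=\frac12F\,d\Theta$ and let $e$ be the unit vertical vector. Every tangent plane is represented by some $\sigma=v\wedge(w+se)$ with $v,w$ horizontal, and O'Neill's equations read
\begin{equation}\label{eq:circle}
\K_\Theta(\sigma)=\K_0(\sigma)+3\Omega(v,w)^2\pm2sF^{-2}\nabla_v(F^2\Omega)(v,w)-s^2|\Omega(v,\cdot)|^2 .
\end{equation}

\section{Rough sectors}\label{sec:sector}

Theorem \ref{theo:sector} follows from two lemmas: the first finds the sides of the sector, and the second fills it in. Fix $o\in X$ and $\theta\in(0,\pi)$, and put $L=2\sin(\theta/2)$.

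\begin{lemm}
If $\wass(X)$ contains a $2$-flat, there are unit speed rays $\gamma,\beta$ from $o$ such that $d(\gamma_t,\beta_t)=Lt+O(1)$.
\end{lemm}

\begin{proof}
Let $(\mu_p)$ be the flat, and let $v,w\in\R^2$ be unit vectors with $|v-w|=L$. Proposition \ref{prop:line} gives laws $P,Q$ of random unit speed rays $\gamma,\beta$ such that $\gamma_t$ has law $\mu_{tv}$ and $\beta_t$ has law $\mu_{tw}$. Write $D(t)=d(\gamma_t,\beta_t)$.

For each $T>0$, \eqref{eq:coupling} and the gluing lemma provide a coupling of $P$ and $Q$ under which $D(T)=LT$ almost surely. By convexity, $D(t)\leq D(0)+Lt$ on $[0,T]$. This is a closed condition on $(\gamma,\beta)$, and the couplings of $P$ and $Q$ form a weakly compact set. Letting $T\to\infty$, we get a coupling under which, almost surely,
\[\Delta(t):=D(0)+Lt-D(t)\geq0\qquad\text{for all }t\geq0.\]
Being concave and nonnegative, $\Delta$ is nondecreasing.

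Any coupling satisfies $\E D(t)^2\geq\mathrm W(\mu_{tv},\mu_{tw})^2=L^2t^2$. Hence
\[Lt\,\E\Delta(t)\leq\E\big[(D(0)+Lt)^2-D(t)^2\big]\leq\E D(0)^2+2Lt\,\E D(0).\]
Now $\E D(0)^2$ is finite because $\mu_0$ has a finite second moment. Dividing by $Lt$ and using monotone convergence, we obtain $\E\sup_t\Delta(t)\leq2\E D(0)$. So $D(t)=Lt+O(1)$ for almost every pair $(\gamma,\beta)$. Choose one such pair and replace its rays by the asymptotic rays issuing from $o$.
\end{proof}

\begin{lemm}
Two unit speed rays from $o$ such that $d(\gamma_t,\beta_t)=Lt+O(1)$ are the sides of a rough sector of angle $\theta$.
\end{lemm}

\begin{proof}
For $\xi\in\partial X$, let $\xi(t)$ be the point at distance $t$ from $o$ on the ray to $\xi$. Let $\angle_t(\xi,\xi')$ be the comparison angle at $o$ between $\xi(t)$ and $\xi'(t)$. We claim that
\begin{equation}\label{eq:triangle}
\angle_t(\xi,\xi'')\leq\angle_t(\xi,\xi')+\angle_t(\xi',\xi'')
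\end{equation}
whenever the right-hand side is less than $\pi$. Indeed, draw three half-lines from $0$ in the plane, with these two angles as consecutive angles. Take $a,a''$ at distance $t$ from $0$ on the outer ones, and let $a'$ be the point where $[a,a'']$ meets the middle one. As $|a'|\leq t$, the monotonicity of comparison angles gives
\[d(\xi(t),\xi''(t))\leq d\big(\xi(t),\xi'(|a'|)\big)+d\big(\xi'(|a'|),\xi''(t)\big)\leq|a-a'|+|a'-a''|=|a-a''|,\]
which is \eqref{eq:triangle}.

The endpoints of $\gamma$ and $\beta$ are at angular distance $\theta$. Join them by a geodesic $(\xi_\phi)_{0\leq\phi\leq\theta}$ of $(\partial X,\angle)$, and set $u(te^{i\phi})=\xi_\phi(t)$. Comparison angles are bounded by angular distances, so $u$ is $1$-Lipschitz.

Since $\theta<\pi$, the hypothesis gives $\angle_t(\xi_0,\xi_\theta)\geq\theta-C/t$. By \eqref{eq:triangle}, for $\phi\leq\phi'$,
\[\angle_t(\xi_\phi,\xi_{\phi'})\geq\theta-C/t-\phi-(\theta-\phi')=\phi'-\phi-C/t .\]
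Let $a,b\in S_\theta$ with $0<|a|\leq|b|$. By monotonicity, the comparison angle at $o$ between $u(a)$ and $u(b)$ differs from the angle between $a$ and $b$ by at most $C/|a|$. Rotating $a$ by such an angle moves it by at most $C$, so $d(u(a),u(b))\geq|a-b|-C$.
\end{proof}

\section{Slow decay of the curvature}\label{sec:decay}

We now show that a rough sector leaves room for only a limited amount of negative curvature.

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
Assume that $X$ has curvature at most $-\kappa$ at infinity, with base point $o$, and that $\wass(X)$ contains a plane. Choose $\theta$ such that $L=2\sin(\theta/2)=1/6$, and let $\gamma,\beta$ be the sides of a rough sector of angle $\theta$ and apex $o$. Put $D(t)=d(\gamma_t,\beta_t)$. The function $\Delta(t)=Lt-D(t)$ is concave, nonnegative and bounded, hence also nondecreasing.

Let $t$ be large and put $\varkappa=\min(\kappa(4t),t^{-2})$. The closed ball of radius $3t/2$ around $\gamma_{2t}$ is convex and lies in $\{R_0<d(o,\cdot)<4t\}$. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, it is $\CAT(-\varkappa)$. It contains the triangle $(\gamma_t,\gamma_{3t},\beta_{3t})$. After division by $t$, the side lengths of this triangle converge to those of the nondegenerate Euclidean triangle $(1,3,3e^{i\theta})$. Let $m$ be the midpoint of $[\gamma_t,\beta_{3t}]$. We claim that
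\begin{equation}\label{eq:gain}
d(\gamma_{2t},m)\leq\tfrac12D(3t)-c\varkappa t^3 ,
\end{equation}
with $c$ independent of $t$. This is clear if $\varkappa=0$.

Otherwise, multiply distances by $\sqrt\varkappa$ and consider the comparison triangle in the hyperbolic plane. Call its sides $a_1,a_2,a_3$, where $a_1=\sqrt\varkappa D(3t)$. Let $S$ be its area, and $b$ the distance between the midpoints of the sides $a_2$ and $a_3$. A direct computation in the hyperboloid model, followed by Euler's formula for the area, gives
\[\cosh b=\frac{1+\cosh a_1+\cosh a_2+\cosh a_3}{4\cosh(a_2/2)\cosh(a_3/2)}=\cosh(a_1/2)\cos(S/2).\]
The triangle is uniformly nondegenerate and has size comparable to $s=t\sqrt\varkappa\leq1$, so $S\geq cs^2$. Therefore
\[cs^4\leq\cosh(a_1/2)-\cosh b\leq Cs\,(a_1/2-b).\]
Scaling back yields \eqref{eq:gain}.

By convexity we also have $d(m,\beta_{2t})\leq\frac12D(t)$. Adding this to \eqref{eq:gain},
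\[2c\varkappa t^3\leq D(t)+D(3t)-2D(2t)=2\Delta(2t)-\Delta(t)-\Delta(3t)\leq\Delta(2t)-\Delta(t).\]
Summing over $t=2^j$ and using that $\Delta$ is bounded, we find that the series $\sum_j\min\big(8^j\kappa(2^{j+2}),2^j\big)$ converges. Hence $\sum_j8^j\kappa(2^{j+2})<\infty$. Since $\kappa$ is nonincreasing, $\int_0^\infty r^2\kappa(r)\,dr<\infty$.
\end{proof}

\section{Flats over a Hadamard manifold}\label{sec:manifold}

In this section $M$ is a Hadamard manifold of dimension $n$, $(\mu_p)$ is a $k$-flat of $\wass(M)$, and $\Sigma=\bigcup_p\supp\mu_p$. We first show that $\Sigma$ behaves like the total space of a Riemannian submersion onto $\R^k$. The calibrating functions used for this are a standard tool in transport with linear cost.

\begin{prop}\label{prop:structure}
There are linear isometric maps $V_x:\R^k\to T_xM$, depending continuously on $x\in\Sigma$, and a map $U:M\to\R^k$ that is differentiable at each $x\in\Sigma$ with $dU_x=V_x^*$, such that the following holds. The maps $\Phi_q(x)=\exp_x(V_xq)$ send $\Sigma$ to itself, and on $\Sigma$
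\[(\Phi_q)_\#\mu_p=\mu_{p+q},\qquad\Phi_{-q}\circ\Phi_q=\mathrm{Id},\qquad U\circ\Phi_q=U+q .\]
\end{prop}

\begin{proof}
Let $(x,y)$ be any coupling of $\mu_p$ and $\mu_q$. Extend the segment $[p,q]$ by a length $T$ at both ends, and glue to $(x,y)$ two couplings given by \eqref{eq:coupling}. This yields $(2T+|p-q|)^2\leq\E(2T+d(x,y))^2$. Letting $T\to\infty$ gives $\E\,d(x,y)\geq|p-q|$. So the transport distance with linear cost between $\mu_p$ and $\mu_q$ is also $|p-q|$.

Fix a unit vector $v$. By Kantorovich--Rubinstein duality \cite[Chapter 5]{Vil}, for each $T$ there is a $1$-Lipschitz function whose integrals against $\mu_{Tv}$ and $\mu_{-Tv}$ differ by $2T$. Its integral against $\mu_{tv}$ must then have slope $1$ on $[-T,T]$. By the Arzel\`a--Ascoli theorem we get a $1$-Lipschitz function $u_v$ with $\int u_v\,d\mu_{tv}=t$ for all $t$. The function $p\mapsto\int u_v\,d\mu_p$ is $1$-Lipschitz, so it lies between $t-|p-tv|$ and $|p+tv|-t$ for all $t$. Thus
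\begin{equation}\label{eq:linear}
\int u_v\,d\mu_p=\langle v,p\rangle .
\end{equation}

Call a unit speed line $\gamma$ of $M$ \emph{calibrated} by $u_v$ if $u_v(\gamma_t)=u_v(\gamma_0)+t$ for all $t$. In that case
\[1-d(\cdot,\gamma_1)\leq u_v-u_v(\gamma_0)\leq d(\cdot,\gamma_{-1})-1,\]
so $u_v$ is differentiable at $\gamma_0$, with gradient $\dot\gamma_0$. Hence at most one calibrated line passes through a given point. Limits of calibrated lines are calibrated, so their union is closed and $\nabla u_v$ is continuous on it.

By \eqref{eq:linear}, the random line that Proposition \ref{prop:line} associates with $(\mu_{p+tv})_t$ is almost surely calibrated. It follows that every point of $\Sigma$ lies on a calibrated line, and that $x\mapsto\exp_x(t\nabla u_v(x))$ pushes $\mu_p$ to $\mu_{p+tv}$. By continuity this map sends $\Sigma$ to $\Sigma$.

For unit vectors $v,w$, differentiating $\int u_v(\exp_x(t\nabla u_w))\,d\mu_p=\langle v,p+tw\rangle$ at $t=0$ gives
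\[\int\langle\nabla u_v,\nabla u_w\rangle\,d\mu_p=\langle v,w\rangle .\]
Let $(e_i)$ be the standard basis and put $V_xq=\sum_iq_i\nabla u_{e_i}(x)$. The last identity shows that $\int|\nabla u_v-Vv|^2\,d\mu_p=0$. By continuity $\nabla u_v=Vv$ on $\Sigma$; in particular each $V_x$ is isometric.

Set $U=(u_{e_1},\dots,u_{e_k})$. For unit $v$, the curve $t\mapsto\Phi_{tv}(x)$ is a calibrated line contained in $\Sigma$, so its velocity is $Vv$ at all times. This gives $\Phi_{-q}\circ\Phi_q=\mathrm{Id}$, and shows that $U$ has derivative $V^*Vv=v$ along the curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dim}]
Fix $x\in\Sigma$ and put $\Psi(q)=\exp_x(V_xq)$. Differentiating $U\circ\Psi(q)=U(x)+q$, we get
\[d\Psi_q(w)=V_{\Psi(q)}w+B_qw,\]
where the linear map $B_q$ takes values in the orthogonal complement of the image of $V_{\Psi(q)}$. This complement has dimension $n-k$.

If the curvature is negative and $q\neq0$, Rauch's theorem gives $|d\Psi_q(w)|>|w|$ for all nonzero $w\perp q$. Then $B_q$ is injective on $q^\perp$, so $k-1\leq n-k$. This proves (2).

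For (1), note that $k\leq n$. If $k=n$, then $B_q=0$ and the diffeomorphism $\Psi$ is an isometry. Assume now that $k=n-1$. Orient $M$, and let $\nu_x$ be the unit vector completing $(V_xe_i)_i$ into a positive orthonormal basis. For $x,y\in\Sigma$ put
\[s(x,y)=\langle\exp_x^{-1}y,\nu_x\rangle .\]
If $x\neq y$ and $U(x)=U(y)$, then $s(x,y)\neq0$: otherwise $y=\Phi_q(x)$ with $q\neq0$, and $U(y)=U(x)+q$. For such a pair, write $x\prec y$ when $s(x,y)>0$. The maps $\Phi_q$ are injective and depend continuously on $q$, so they preserve $\prec$.

We check that $\prec$ is a strict total order on each path component of a level set of $U|_\Sigma$. Two distinct points of such a component are joined by an injective path $(z_t)_{0\leq t\leq1}$. The function $s(z_t,z_{t'})$ has a constant sign on $\{t<t'\}$, and a constant sign on $\{t>t'\}$. As $U(z_t)=U(z_0)$ and $dU=V^*$, the vector $\exp_{z_0}^{-1}z_t$ becomes parallel to $\nu_{z_0}$ when $t\to0$. By continuity of $\nu$, the two signs are opposite. So exactly one of $z_0\prec z_1$ and $z_1\prec z_0$ holds, and the path is monotone. Now suppose $x\prec y\prec z$. An injective path from $y$ to $z$ is increasing, hence avoids $x$. So $s(x,\cdot)$ stays positive along it, and $x\prec z$.

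Given $a,b\in\R^k$, consider $h=\Phi_{-b}\circ\Phi_{b-a}\circ\Phi_a$. It is a homeomorphism of $\supp\mu_0$ that preserves $\mu_0$, $U$ and $\prec$. Replacing $(a,b)$ by $(ta,tb)$ joins $x$ to $h(x)$ within a level set of $U|_\Sigma$. If $x\prec h(x)$, then $h(x)\prec h^j(x)$ for all $j\geq2$. Thus $s(h(x),h^j(x))>0$ while $s(h(x),x)<0$, so $x$ is not a recurrent point of $h$. The case $h(x)\prec x$ is symmetric.

By Poincar\'e's recurrence theorem, $h$ fixes $\mu_0$-almost every point, hence every point of $\supp\mu_0$. For $x\in\supp\mu_0$ we conclude that $\Phi_b(x)=\Phi_{b-a}(\Phi_a(x))$, so that $d(\Phi_a(x),\Phi_b(x))=|a-b|$ for all $a,b$. This is the required embedding of $\R^k$ in $M$.
\end{proof}

\section{A plane over a negatively curved four-manifold}\label{sec:four}

From now on $\int_0^\infty r^2\kappa(r)\,dr<\infty$. Constants never depend on the point considered, but may depend on $k$, on $\kappa$, and on parameters that have already been fixed.

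\subsection{Preparations}

For $p\in\R^k$ put $r=|p|$ and $\ell=\sqrt{1+r^2}$. Choose a smooth function $\lambda:[1,\infty)\to(0,1]$ such that
\begin{equation}\label{eq:lambda}
\lambda(\ell)\geq\ell^{-1/4},\qquad\int_1^\infty\lambda(s)\frac{ds}s<\infty,\qquad\kappa(r)=o\big(\lambda(\ell)\ell^{-3}\big).
\end{equation}
To do so, note that $b_j=8^j\kappa(2^j-1)$ is summable. Pick a summable sequence $c_j\in[2^{-j/4},1]$ with $b_j=o(c_j)$, and take $c_j\leq\lambda\leq\max_{|i-j|\leq1}c_i$ on $[2^j,2^{j+1}]$. We write $\lambda$ for $\lambda(\ell)$.

Define three functions of $r$ by
\[f=\ell^{3/2},\qquad\psi=\exp\Big(-\int_1^\ell\lambda(s)\frac{ds}s\Big),\qquad a(0)=0,\quad a'=2r\psi\ell^{-3}.\]
They are smooth functions of $r^2$. We have $c\leq\psi\leq1$ and $a(\infty)-a=O(1/\ell)$. Moreover $f''/f=(6+3r^2)/(4\ell^4)\geq\frac34\ell^{-2}$, whence
\begin{equation}\label{eq:key}
0\leq\partial_r\log(f^3\psi\ell^{-3})=\big(\tfrac32-\lambda\big)\frac r{\ell^2}\leq\big(1-\tfrac23\lambda\big)\sqrt{3f''/f}.
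\end{equation}
The small margin $\frac23\lambda$ in this inequality will produce the negative curvature.

Theorem \ref{theo:main}(2) is a consequence of the following statement.

\begin{prop}\label{prop:examples}
For $k=2$ and $n=4$, and for every $k\geq2$ and some $n\leq C_0k$, there is a complete metric on $M=\R^k\times\R^{n-k}$ such that the projection $p:M\to\R^k$ is $1$-Lipschitz, $\wass(M)$ contains a $k$-flat, and
\begin{equation}\label{eq:goal}
K\leq-c\lambda\ell^{-3}.
\end{equation}
\end{prop}

Indeed, take $o$ with $p(o)=0$, so that $r\leq d(o,\cdot)$. Where $r$ is larger than some $r_0$, \eqref{eq:lambda} and \eqref{eq:goal} give $K\leq-\kappa(r)\leq-\kappa(d(o,\cdot))$. Where $r\leq r_0$, we have $K\leq-c$, while $\kappa$ tends to $0$. So $K\leq-\kappa(d(o,\cdot))$ outside a compact set.

The flat will always be obtained as follows. We shall have a compactly supported probability measure $\mu_p$ on the fiber over each $p$, and for all $p,q$ a map that pushes $\mu_p$ to $\mu_q$ and moves points by at most $|p-q|$. Then $\mathrm W(\mu_p,\mu_q)\leq|p-q|$. The reverse inequality holds because the projection is $1$-Lipschitz.

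\subsection{The metric}

Let $k=2$. We use polar coordinates $(r,\vartheta)$ and $(\rho,\theta)$ on the two factors of $M=\R^2\times\R^2$. Choose smooth functions $\chi,\zeta$ of $\rho$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\chi(1)=0$, and $\chi=1$ when $|\rho-1|\geq\frac14$;
\item $\zeta=1$ when $|\rho-1|\leq\frac14$, and $\zeta=0$ when $|\rho-1|\geq\frac12$.
\end{itemize}
Since $\chi\geq0$ and $\chi''$ is bounded, $\chi'^2\leq C\chi$. For $\delta,\ep\in(0,1)$ put
\[j=r+\delta\chi(\rho)(r-\operatorname{arsinh}r),\qquad F=f(r)\sinh\rho,\]
and
\[g=dr^2+j^2d\vartheta^2+f^2d\rho^2+F^2\big(d\theta+\ep\zeta(\rho)a(r)\,d\vartheta\big)^2 .\]
This metric is smooth across both axes, because $j$ is odd in $r$ with $j_r=1$ at $r=0$, $a=O(r^2)$ is even, and $\chi,\zeta$ are constant near $\rho=0$. It is complete because $g\geq dr^2+d\rho^2$. As $r\leq j\leq2r$, the projection $p$ is $1$-Lipschitz.

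Let $\mu_p$ be the uniform measure on the circle $\{p\}\times\{\rho=1\}$. On $\{\rho=1\}$ we have $j=r$. So the lifts of a segment $[p,q]$ defined by $\rho=1$ and $d\theta=-\ep a\,d\vartheta$ have length $|p-q|$. They carry the circle over $p$ to the circle over $q$ by a rotation. Hence $(\mu_p)$ is a $2$-flat.

It remains to prove \eqref{eq:goal}. By continuity we may assume $r,\rho>0$. Let $(e^1,e^2,e^3,e^4)$ be the orthonormal coframe given by the four squares in $g$, and $(e_i)$ the dual frame. Let $\sigma=\sum_{i<l}\sigma_{il}\,e_i\wedge e_l$ be decomposable, and put $|\sigma'|^2=\sigma_{13}^2+\sigma_{23}^2+\sigma_{24}^2+\sigma_{34}^2$.

\subsection{The curvature before twisting}

For $\ep=0$, the metric is a warped product with two circle fibers over the surface $dr^2+f^2d\rho^2$. Its curvature form is
\begin{align*}
\K_0(\sigma)={}&\frac{j_{rr}}j\sigma_{12}^2-\frac2j\,\partial_r\Big(\frac{j_\rho}f\Big)\sigma_{12}\sigma_{23}+\frac{f''}f(\sigma_{13}^2+\sigma_{14}^2)+\frac{1+f'^2}{f^2}\sigma_{34}^2\\
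&+\Big(\frac{j_rf'}{jf}+\frac{j_{\rho\rho}}{jf^2}\Big)\sigma_{23}^2+\Big(\frac{j_rf'}{jf}+\frac{j_\rho\coth\rho}{jf^2}\Big)\sigma_{24}^2 .
\end{align*}
We have $j_{rr}=\delta\chi r\ell^{-3}$, so the first coefficient is at least $\frac12\delta\chi\ell^{-3}$. The second is $O(\delta|\chi'|\ell^{-5/2})$. The coefficient of $\sigma_{34}^2$ is at least $\ell^{-2}$. As $j_r/j\geq1/r$, the last two are at least $\frac32\ell^{-2}-C\delta\ell^{-3}$. The cross term is bounded by $\frac14\ell^{-2}\sigma_{23}^2+C\delta^2\chi\ell^{-3}\sigma_{12}^2$. We can therefore fix $\delta$ so small that
\begin{equation}\label{eq:untwisted}
\K_0(\sigma)\geq\tfrac14\delta\chi\ell^{-3}\sigma_{12}^2+\frac{f''}f\sigma_{14}^2+\tfrac12\ell^{-2}|\sigma'|^2 .
\end{equation}
This proves \eqref{eq:goal} where $|\rho-1|>\frac12$.

\subsection{The effect of twisting}

Where $|\rho-1|\leq\frac12$ we apply \eqref{eq:circle}, over the base $dr^2+j^2d\vartheta^2+f^2d\rho^2$. Here
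\[\Omega=\tau\,e^1\wedge e^2+\omega\,e^3\wedge e^2,\qquad\tau=\ep\zeta\sinh\rho\;\frac rj\,\psi\,\ell^{-3/2},\qquad\omega=\frac{\ep\zeta'a\sinh\rho}{2j}.\]
The gradient of $\log F$ is $O(1/\ell)$, and so are the connection coefficients of $(e_1,e_2,e_3)$ when $r\geq1$. For $r\leq1$, $\Omega$ is $\ep$ times a fixed smooth form on a compact set. Consequently
\[|\Omega|^2+|F^{-2}\nabla(F^2\Omega)|\leq C\ep\ell^{-b},\]
where $b=\frac52$ if $|\rho-1|\leq\frac14$ (there $\omega=0$), and $b=2$ otherwise.

Up to sign, the third term in \eqref{eq:circle} is twice
\[\sum_{i\leq3}\ \sum_{l<l'\leq3}\sigma_{i4}\,\sigma_{ll'}\,F^{-2}\nabla_{e_i}(F^2\Omega)(e_l,e_{l'}).\]
Only the terms containing $\sigma_{12}$ need attention.
\begin{itemize}
\item The frame is parallel along $e_1$, so the coefficient of $\sigma_{12}\sigma_{14}$ is $\tau_1:=f^{-2}\partial_r(f^2\tau)=O(\ep\ell^{-5/2})$.
\item The coefficient of $\sigma_{12}\sigma_{24}$ vanishes. Indeed $e_2(F^2\tau)=0$, $\nabla_{e_2}e_1$ is a multiple of $e_2$, $\nabla_{e_2}e_2$ lies in the span of $e_1$ and $e_3$, and $\Omega(e_1,e_3)=0$.
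\item Since $\sigma$ is decomposable, $\sigma_{12}\sigma_{34}=\sigma_{13}\sigma_{24}-\sigma_{14}\sigma_{23}$.
\end{itemize}
We obtain
\begin{equation}\label{eq:twisted}
\K(\sigma)\geq\K_0(\sigma)+3(\tau\sigma_{12}-\omega\sigma_{23})^2-2|\tau_1\sigma_{12}\sigma_{14}|-C\ep\ell^{-b}\big(\sigma_{14}^2+|\sigma'|^2\big).
\end{equation}

Where $\frac14\leq|\rho-1|\leq\frac12$, we have $\chi=1$. For small $\ep$, the negative terms in \eqref{eq:twisted} are then at most half the right-hand side of \eqref{eq:untwisted}, and \eqref{eq:goal} follows.

Where $|\rho-1|\leq\frac14$, we have $\omega=0$, and $\tau$ is comparable to $\ep\ell^{-3/2}$. Since $|\partial_r\log(r/j)|\leq C\chi/\ell$, \eqref{eq:key} gives
\[|\tau_1|\leq\big(1-\tfrac23\lambda\big)(1+C\chi)\,\tau\sqrt{3f''/f}.\]
Put $P=3\tau^2+\frac14\delta\chi\ell^{-3}$. For small $\ep$ we have $3\tau^2(1+C\chi)^2\leq P$, so that
\[2|\tau_1\sigma_{12}\sigma_{14}|\leq\big(1-\tfrac23\lambda\big)\Big(P\sigma_{12}^2+\frac{f''}f\sigma_{14}^2\Big).\]
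Together with \eqref{eq:untwisted} and \eqref{eq:twisted}, this yields
\[\K(\sigma)\geq\tfrac23\lambda\Big(P\sigma_{12}^2+\frac{f''}f\sigma_{14}^2\Big)+\tfrac12\ell^{-2}|\sigma'|^2-C\ep\ell^{-5/2}\big(\sigma_{14}^2+|\sigma'|^2\big).\]
As $\lambda\geq\ell^{-1/4}$, the last term is absorbed when $\ep$ is small. Hence $\K(\sigma)\geq c\ep^2\lambda\ell^{-3}|\sigma|^2$. This proves Proposition \ref{prop:examples} for $k=2$, $n=4$.

\begin{rema}
The metric $dt^2+\cosh^2t\,g$ on $\R\times M$ contains $M$ as a convex subset, and by \eqref{eq:warped} it still satisfies \eqref{eq:goal}. So the dimension of any example can be raised at will. In particular, the ranks of $M$ and $\wass(M)$ agree for all Hadamard $n$-manifolds if and only if $n\leq3$.
\end{rema}

\section{Flats of arbitrary dimension}\label{sec:large}

We prove the general case of Proposition \ref{prop:examples}. We first build a negatively curved Riemannian submersion onto $\R^k$ whose fibers grow like $\ell$. Its curvature decays too fast on planes containing the radial direction. We correct this by bending the fibers slightly, and then by adding new fibers that grow like $f$.

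\subsection{A perturbation lemma}

We use the notation of Section \ref{sec:twisted}. Planes that project injectively to the base are dense, so it is enough to estimate $\K$ on $2$-vectors of the form
\[\sigma=(v+\xi)\wedge(w+\xi'),\qquad v,w\text{ horizontal and orthonormal}.\]
We put $\sigma^\perp=\sigma-v\wedge w$, so that $|\sigma^\perp|^2=|\xi|^2+|\xi'|^2+|\xi\wedge\xi'|^2$.

Let $\Omega=\frac12d\Theta$, where $d$ acts on the base variables; its values are vertical vectors. For $z\in\{v,w\}$, let
\[D_z=F^{-3}\nabla_z(F^3\Omega)(v,w),\]
where $\nabla$ is the connection of $B$ and the point of $N$ is kept fixed.

\begin{lemm}\label{lemm:twist}
Assume that at some point, in some product chart, the $2$-jets of $g_B$, $g_N$, $F$ and of their inverses are bounded by $C_1$, and that the $2$-jet of $\Theta$ is bounded by $\epsilon\leq1$. Then at this point
\[\K_\Theta(\sigma)\geq\K_0(\sigma)+3|\Omega(v,w)|^2-2\big|\langle D_v,\xi'\rangle-\langle D_w,\xi\rangle\big|-C\big(\epsilon^3+\epsilon|\sigma^\perp|^2\big),\]
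where $C$ depends only on $C_1$ and the dimensions.
\end{lemm}

\begin{proof}
The bracket of the horizontal lifts of two base fields gives $A=-\Omega+O(\epsilon^2)$, and the error has derivative $O(\epsilon^2)$. Moreover $S_z=z(\log F)\,\mathrm{Id}+O(\epsilon)$. For a fixed vector field $Z$ of $N$ with bounded $1$-jet, the vertical part of $\nabla_zZ$ is $z(\log F)Z+O(\epsilon)$. Hence \eqref{eq:oneill} becomes
\begin{align*}
(\K_\Theta-\K_0)(v\wedge w)&=3|\Omega(v,w)|^2+O(\epsilon^3),\\
(\K_\Theta-\K_0)(v\wedge w,z\wedge\xi)&=\pm\langle D_z,\xi\rangle+O(\epsilon^2|\xi|).
\end{align*}
All other components of $\K_\Theta-\K_0$ are $O(\epsilon)$. Now expand $\sigma=v\wedge w+(v\wedge\xi'-w\wedge\xi)+\xi\wedge\xi'$, and use $|\xi\wedge\xi'|\leq|\xi|^2+|\xi'|^2$ and $\epsilon^2|\xi|\leq\epsilon^3+\epsilon|\xi|^2$.
\end{proof}

\subsection{A negatively curved submersion onto $\R^k$}

Choose a linear map $\Lambda:\bigwedge^2\R^{k+1}\to\R^m$ such that
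\begin{equation}\label{eq:rip}
0.9\leq|\Lambda\sigma|^2\leq1.1\qquad\text{for all unit decomposable }\sigma .
\end{equation}
An isometry would do, with $m=\binom{k+1}2$. We can also take $m\leq Ck$ with a universal constant. Indeed, by \cite[Theorem 2.3]{CP}, for each tolerance there is a constant $C$ and a linear map from $d\times d$ matrices to $\R^m$, with $m\leq Cd$, that preserves within this relative tolerance the squared Frobenius norm of all matrices of rank at most $2$. Decomposable $2$-vectors are skew matrices of rank $2$.

Let $N=\R\times(\R^3)^m$, with the hyperbolic metric $dt^2+e^{2t}|dy|^2$. Use cylindrical coordinates $(\rho_i,\theta_i,z_i)$ on the $i$-th factor $\R^3$, and let $\mathbb T\subset(\R^3)^m$ be the torus $\{\rho_i=1,\ z_i=0\}$. Let $\phi$ be a smooth function on $N$, compactly supported in $\bigcap_i\{\rho_i>0\}$ and equal to $\pi/2$ on $\{0\}\times\mathbb T$. The fields
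\[Z_i=e^{-t}\big(\cos\phi\;\partial_{z_i}+\sin\phi\;\rho_i^{-1}\partial_{\theta_i}\big)\]
are orthonormal, have no component along $\partial_t$, and equal $\partial_{\theta_i}$ on $\{0\}\times\mathbb T$. Their jets are bounded in the charts $(t-t_0,e^{t_0}(y-y_0))$, uniformly in $(t_0,y_0)$. For $u\in\R^m$ we write $Zu=\sum_iu_iZ_i$.

The map $p\mapsto x=(1,p)/\ell$ identifies $\R^k$ with the interior of the closed hemisphere $S_+=\{x_0\geq0\}\subset S^k$. Then $x_0=1/\ell$ and $dp^2=d\ell^2+\ell^2g_S$, where $g_S$ is the round metric. The $\R^m$-valued form $(v,w)\mapsto\Lambda(v\wedge w)$ on $S_+$ is closed. By the Poincar\'e lemma it equals $\frac12d\alpha$, for a smooth one-form $\alpha$ on $S_+$ with $\alpha(\partial_r)=0$. Put
\[h_V=dt^2+e^{2t}|dy+\ep Z\alpha|^2,\qquad h=g_S+h_V,\qquad g_1=dp^2+\ell^2h_V=d\ell^2+\ell^2h .\]
Thus $h$ is a metric on $S_+\times N$, and $g_1$ is a metric on $B=\R^k\times N$. We write $\K_1$ for the curvature form of $g_1$.

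\begin{lemm}\label{lemm:slow}
For each small $\ep>0$ there is $c>0$ such that $\K_1(\sigma)\geq c\,\ell^2|\sigma|_h^2$ for all decomposable $\sigma$.
\end{lemm}

\begin{proof}
The manifold $(B,g_1)$ is the hypersurface $\{sx_0=1\}$ in the cone $ds^2+s^2h$. In this cone, the function $sx_0$ has a unit gradient, and its Hessian is $sQ$, where $Q=\Hess_hx_0+x_0h$. The Gauss equation gives
\[\ell^{-2}\K_1(\sigma)=\K_h(\sigma)+|\sigma|_h^2-\det Q(\sigma),\]
where $\det Q(e\wedge e')=Q(e,e)Q(e',e')-Q(e,e')^2$. In the rest of this proof all norms refer to $h$, and $\sigma=(v+\xi)\wedge(w+\xi')$ as above.

The form $Q$ vanishes on pairs of horizontal vectors. It is $O(\ep)$ on mixed pairs, and $x_0h+O(\ep)$ on vertical pairs. So the bilinear form $\det Q$ pairs $v\wedge w$ trivially with itself and with $v\wedge\xi'-w\wedge\xi$, and
\[\det Q(\sigma)\leq|\xi\wedge\xi'|^2+C\ep|\sigma^\perp|^2.\]

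We apply Lemma \ref{lemm:twist} to $h$, with $F=1$ and $\Theta=\ep Z\alpha$. Here $\K_0(\sigma)=-1+|\xi\wedge\xi'|^2$, and differentiation along great circles gives
\[\Omega(v,w)=\ep Z\Lambda(v\wedge w),\qquad D_v=-\ep Z\Lambda(x\wedge w),\qquad D_w=-\ep Z\Lambda(v\wedge x).\]
Using \eqref{eq:rip} and $2|D||\xi|\leq|D|^2/0.9+0.9|\xi|^2$, we obtain
\[\ell^{-2}\K_1(\sigma)\geq\Big(2.7-\frac{2.2}{0.9}\Big)\ep^2+0.1|\sigma^\perp|^2-C\big(\ep^3+\ep|\sigma^\perp|^2\big).\]
The first coefficient exceeds $\frac14$, and the lemma follows.
\end{proof}

Around a point $(p_0,t_0,y_0)$ of $B$, with $\ell_0=\ell(p_0)$, we shall use the \emph{adapted chart}
\[\big((p-p_0)/\ell_0,\ t-t_0,\ e^{t_0}(y-y_0)\big)\]
and divide the metric by $\ell_0^2$. The $i$-th Euclidean derivatives of $\alpha$ are $O(\ell^{-1-i})$. So in these charts the jets of $g_1$ and of its inverse are uniformly bounded, and $g_1$ differs by $O(\ep)$ from its value at $\ep=0$.

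Put $F=fe^t$. When $\ep=0$, the metric $g_1$ is a warped product. Since $\Hess_Ne^t=e^tg_N$, we then have, for $z$ horizontal and $\xi$ vertical,
\begin{align*}
\frac{\Hess F}F(z+\xi,z+\xi)&=\frac{\Hess f}f(z,z)+2z\Big(\log\frac f\ell\Big)dt(\xi)+\Big(\frac1{\ell^2}+\frac{3r^2}{2\ell^4}\Big)|\xi|^2\\
&\geq\ell^{-2}\big(\tfrac34|z|^2-|z||\xi|+|\xi|^2\big)\geq\tfrac13\ell^{-2}|z+\xi|^2 .
\end{align*}
We now fix $\ep>0$ so small that Lemma \ref{lemm:slow} holds and $\Hess F\geq0.3\,\ell^{-2}Fg_1$.

\subsection{Bending the fibers}

For a small $\eta>0$, let
\[g_2=dp^2+\ell^2\big(1-\eta\ell^{-2/3}\big)h_V ,\]
with curvature form $\K_2$. All constants below are independent of $\eta$. In adapted charts, the $2$-jet of $g_2-g_1$ is $O(\eta\ell^{-2/3})$. So for small $\eta$ the two metrics are comparable, and
\begin{equation}\label{eq:g2}
|\K_2-\K_1|\leq C\eta\ell^{-8/3},\qquad\Hess_{g_2}F\geq\tfrac14\ell^{-2}Fg_2 .
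\end{equation}

For $r\geq1$, the field $\partial_r$ is horizontal. Call a plane of $TB$ \emph{critical} if it is horizontal and contains $\partial_r$.

\begin{lemm}\label{lemm:bend}
Assume that $r\geq1$ and $\eta$ is small. If $\sigma$ is a unit decomposable $2$-vector of $(B,g_2)$ whose plane is at distance $\Delta$ from the set of critical planes, then
\[\K_2(\sigma)\geq c\eta\ell^{-8/3}\Delta^2-C\eta^2\ell^{-10/3}.\]
\end{lemm}

\begin{proof}
Write $\sigma=\partial_r\wedge e+\sigma_{\tan}$, where $e$ and $\sigma_{\tan}$ are tangent to the level set of $r$. Let $e^V$ be the vertical part of $e$, and use the norms of $g_1$. Then $|e|\leq C$ and $\Delta^2\leq C(|e^V|^2+|\sigma_{\tan}|^2)$. Since $h=\ell^{-2}(g_1-d\ell^2)$, Lemma \ref{lemm:slow} reads
\[\K_1(\sigma)\geq c\big(\ell^{-4}|e|^2+\ell^{-2}|\sigma_{\tan}|^2\big).\]

With $s=1/r$, we have $g_i=dr^2+r^2q_i(s)$, where the $q_i(s)$ are metrics on $S^{k-1}\times N$:
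\[q_1=g_{S^{k-1}}+(1+s^2)h_V,\qquad q_2=q_1-\eta s^{2/3}(1+s^2)^{2/3}h_V .\]
Because $\alpha$ is smooth on the closed hemisphere, $h_V$ and $q_1$ have bounded $s$-derivatives on $[0,1]$. Therefore
\[q_2'-q_1'=O(\eta s^{-1/3}),\qquad q_2''-q_1''=\tfrac29\eta s^{-4/3}h_V+O(\eta s^{-1/3}).\]
For a metric $dr^2+g_r$, the Riccati equation gives $\K(\partial_r\wedge e)=(\frac12\ddot g_r-\frac14\dot g_rg_r^{-1}\dot g_r)(e,e)$. When $g_r=r^2q(s)$, this equals $s^2(\frac12q''-\frac14q'q^{-1}q')(e,e)$. As $q_1(e,e)=s^2|e|^2$ and $h_V(e,e)=\ell^{-2}|e^V|^2$, we get
\[(\K_2-\K_1)(\partial_r\wedge e)\geq\tfrac19\eta\ell^{-8/3}|e^V|^2-C\big(\eta\ell^{-11/3}+\eta^2\ell^{-10/3}\big)|e|^2 .\]
By \eqref{eq:g2}, the remaining terms of $(\K_2-\K_1)(\sigma)$ are at least
\[-C\eta\ell^{-8/3}\big(|e||\sigma_{\tan}|+|\sigma_{\tan}|^2\big).\]
The terms $\eta\ell^{-11/3}|e|^2$ and $\eta\ell^{-8/3}|e||\sigma_{\tan}|$ are the products of $\eta\ell^{-5/3}|e|$ by $\ell^{-2}|e|$ and by $\ell^{-1}|\sigma_{\tan}|$ respectively. They are absorbed by half of the lower bound on $\K_1(\sigma)$, at the cost of $C\eta^2\ell^{-10/3}$. For small $\eta$, what is left is
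\[\K_2(\sigma)\geq c\ell^{-2}|\sigma_{\tan}|^2+\tfrac19\eta\ell^{-8/3}|e^V|^2-C\eta^2\ell^{-10/3},\]
which implies the claim.
\end{proof}

\subsection{Adding fast fibers}

Let $\tilde a$ be a smooth function of $r$ that vanishes near $0$ and equals $a-a(\infty)$ for $r\geq1$. View $\R^k$ as $\{x_0=0\}\subset\R^{k+1}$, and put
\[\alpha'=\tilde a(r)\,r^{-2}\Lambda(p\wedge dp).\]
On $M=B\times(\R^3)^m$, with Euclidean coordinate $y'$ on the last factor, define
\[g=g_2+F^2|dy'+\Theta|^2,\qquad\Theta=\eta\,Z(t,y')\,\alpha' .\]
The dimension of $M$ is $k+1+6m\leq C_0k$.

The projection $p:M\to\R^k$ is a Riemannian submersion. Over a bounded subset of $\R^k$, the metric $g$ is bi-Lipschitz to $dp^2+dt^2+e^{2t}(|dy|^2+|dy'|^2)$; hence $g$ is complete. The horizontal lifts of a curve in $\R^k$ are given by
\[\dot t=0,\qquad\dot y=-\ep Z(t,y)\alpha(\dot p),\qquad\dot y'=-\eta Z(t,y')\alpha'(\dot p).\]
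They preserve the torus $\{t=0\}\times\mathbb T\times\mathbb T$ and act on it by translations. The Haar measures of these tori, one over each $p$, therefore form a $k$-flat.

It remains to prove \eqref{eq:goal}. From now on, $\sigma=(v+\xi)\wedge(w+\xi')$ refers to the submersion $M\to(B,g_2)$. We complete the adapted charts with the coordinate $\ell_0^{1/2}e^{t_0}(y'-y_0')$. In these charts the warping function has bounded jets, as does its inverse, and the $2$-jet of $Z(t,y')$ is $O(\ell_0^{1/2})$. The $i$-th Euclidean derivatives of $\alpha'$ are $O(\ell^{-2-i})$ for $i\leq2$, so its $2$-jet in the chart is $O(\ell_0^{-1})$. Thus Lemma \ref{lemm:twist} applies with $\epsilon=C\eta\ell^{-1/2}$, and
\begin{equation}\label{eq:sizes}
|\Omega|\leq C\eta\ell^{-3/2},\qquad|F^{-3}\nabla(F^3\Omega)|\leq C\eta\ell^{-5/2}.
\end{equation}

In \eqref{eq:warped} we have $K_N=0$ and $|\nabla\log F|^2\geq|\nabla t|^2\geq\ell^{-2}$. By \eqref{eq:g2}, $\mathcal H(\xi,\xi')\geq\frac14\ell^{-2}(|\xi|^2+|\xi'|^2)$. Define
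\[G(v,w)=\min_{\xi,\xi'}\Big(3|\Omega(v,w)|^2-2\big|\langle D_v,\xi'\rangle-\langle D_w,\xi\rangle\big|+\big(1-\tfrac23\lambda\big)\mathcal H(\xi,\xi')\Big).\]
After scaling back, Lemma \ref{lemm:twist} gives
\begin{equation}\label{eq:total}
\K(\sigma)\geq\K_2(v\wedge w)+G(v,w)-C\eta^3\ell^{-7/2}+\ell^{-2}\big(\tfrac16\lambda-C\eta\ell^{-1/2}\big)|\sigma^\perp|^2 .
\end{equation}

Explicitly, if $\mathsf H$ is the matrix of $\Hess F/F$ in the basis $(v,w)$, then
\[G=3|\Omega(v,w)|^2-\big(1-\tfrac23\lambda\big)^{-1}\sum_{z,z'\in\{v,w\}}(\mathsf H^{-1})_{zz'}\langle D_z,D_{z'}\rangle .\]
So $G$ depends only on the plane spanned by $v$ and $w$. By \eqref{eq:g2} and \eqref{eq:sizes}, it is a Lipschitz function of this plane, with constant $C\eta^2\ell^{-3}$.

Let us evaluate $G$ on a critical plane, with $r\geq1$ and $v=\partial_r$. Let $\Pi\subset\R^k$ be the linear plane spanned by the projections $\bar v,\bar w$ of $v,w$. In polar coordinates on $\Pi$ we have $\alpha'=\tilde a\,d\vartheta\,\Lambda(\bar v\wedge\bar w)$. Extend $v,w$ as the horizontal lifts of the constant fields $\bar v,\bar w$. At all points over $\Pi$ with $r\geq1$,
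\[\Omega(v,w)=\eta\,\psi\ell^{-3}\,Z(t,y')\Lambda(\bar v\wedge\bar w),\]
and in particular $|\Omega(v,w)|\geq c\eta\ell^{-3/2}$.

The function $t$ is constant along horizontal curves of $B$. For $z\in\{v,w\}$, the vectors $\nabla_zv=\frac12[z,v]$ and $\nabla_zw=\frac12[z,w]$ are therefore annihilated by $dp$ and $dt$, hence by $\Omega$. It follows that, at our point,
\[D_w=0,\qquad D_v=\partial_r\log(f^3\psi\ell^{-3})\,\Omega(v,w).\]
For the same reason, $\Hess F/F$ agrees with $\Hess f/f$ on horizontal vectors. So $\mathsf H$ is diagonal, with first entry $f''/f$. By \eqref{eq:key},
\[G(v,w)\geq3|\Omega(v,w)|^2\Big(1-\big(1-\tfrac23\lambda\big)\Big)\geq c\eta^2\lambda\ell^{-3}.\]

Now let $v\wedge w$ be arbitrary, at distance $\Delta$ from the critical planes, still with $r\geq1$. Lemma \ref{lemm:bend} and the Lipschitz bound on $G$ give
\begin{align*}
\K_2(v\wedge w)+G(v,w)&\geq c\eta\ell^{-8/3}\Delta^2-C\eta^2\ell^{-10/3}+c\eta^2\lambda\ell^{-3}-C\eta^2\ell^{-3}\Delta\\
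&\geq\eta^2\ell^{-3}\big(c\lambda-C\ell^{-1/3}\big).
\end{align*}
Since $\lambda\geq\ell^{-1/4}$, it follows from \eqref{eq:total} that there is $\ell_1$, independent of the small parameter $\eta$, such that
\[\K(\sigma)\geq c\eta^2\lambda\ell^{-3}|\sigma|^2\qquad\text{wherever }\ell\geq\ell_1 .\]

Consider finally the region $\{\ell\leq\ell_1\}$. For $\eta=0$ the metric is the warped product of $(B,g_1)$ with a Euclidean space, with warping function $F$. By Lemma \ref{lemm:slow}, \eqref{eq:warped} and the bounds on $\Hess F$ and $\nabla F$, its sectional curvature is at most $-c$ on this region. In adapted charts, the $2$-jet of $g$ differs from that of this metric by $O(\eta)$. So for small $\eta>0$ the curvature of $g$ is at most $-c/2$ there. This proves \eqref{eq:goal}, and completes the proofs of Proposition \ref{prop:examples} and Theorem \ref{theo:main}. \qed

\begin{thebibliography}{GKMS18}

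\bibitem[BTV23]{BTV} Z. M. Balogh, T. Titkos and D. Virosztek, \emph{Isometries and isometric embeddings of Wasserstein spaces over the Heisenberg group}, arXiv:2303.15095.

\bibitem[BK12]{BK} J. Bertrand and B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Hadamard spaces}, J. Topol. Anal. \textbf{4} (2012), 515--542; arXiv:1010.0590.

\bibitem[BK16]{BK2} J. Bertrand and B. Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. (2016), 1368--1386.

\bibitem[Bes87]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BO69]{BO} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CP11]{CP} E. J. Cand\`es and Y. Plan, \emph{Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements}, IEEE Trans. Inform. Theory \textbf{57} (2011), 2342--2359; arXiv:1001.0339.

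\bibitem[EO73]{EO} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. \textbf{46} (1973), 45--109.

\bibitem[GKMS18]{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino and G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. \textbf{275} (2018), 1368--1446.

\bibitem[Klo10]{Klo} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 297--323.

\bibitem[Len26]{Len} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem[LV09]{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2) \textbf{169} (2009), 903--991.

\bibitem[O'N66]{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[Vil09]{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

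\end{thebibliography}

\end{document}
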